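# A Sharp Threshold for the Optimality of Groupwise Fekete-Point Antenna Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the placement of $M$ antennas on a linear aperture that carries $K$ streams over a long line-of-sight link. Wang, Li, Peng, Liew and Vucetic proved that equal groups at the $K$ Fekete points are optimal when $K$ divides $M$. They conjectured that nearly equal groups are optimal for every $M$, which is also an old question on exact D-optimal designs. We show that the answer changes at $M\sim\pi K^2/6$. For every $K$, the groupwise deployment is optimal whenever $\lfloor M/K\rfloor\ge\pi K/6$. It is not optimal for any $M\le \pi K^2/6$, apart from $O(K\log K)$ values. We also determine exactly the group size from which optimality always holds, for all large odd $K$ and for all even $K$ outside a set of density zero.

## I. Introduction

A millimeter wave line-of-sight channel is badly conditioned when the link is long compared with the apertures. A non-uniform linear antenna array (NULA) can strengthen its weak eigenmodes. Wang *et al.* [1] reduced the maximization of the product of the $K$ largest channel eigenvalues to that of a Vandermonde Gram determinant. Their main result [1, Theorem 4] solves this problem when $K$ divides $M$. A footnote reports numerical evidence that divisibility is unnecessary. The same interpolation argument was recently used for aerial arrays [9], and a weighted Fekete problem for movable antennas is treated in [10].

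In statistics, this determinant defines the exact D-optimal design for polynomial regression of degree $K-1$. The divisible case goes back to Hoel [3] and rests on an inequality of Fejér [2]. Shalaevskii [4] proved that nearly equal groups are optimal for fixed $K$ and sufficiently large $M$. Gaffke and Krafft [5] settled $K=3$. Gaffke [6], Huang [7], and Constantine, Lim and Studden [8] gave further sufficient conditions and examined low degrees, where some exceptions were found. The texts of [3]–[8] were not available to us, so this account is from recollection. We claim no priority for $K\le4$ or for isolated low-degree exceptions. To our knowledge, the growth of the threshold with $K$ has not been determined.

Our contributions are the following.

- We reduce optimality for all residues of $M$ modulo $K$ to one inequality in one variable, and prove it for every $K$ when $\lfloor M/K\rfloor\ge\pi K/6$.
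- We show that the conjecture fails for almost all smaller $M$. The constant $\pi/6$ is therefore best possible.
- We find the exact critical group size for all large odd $K$ and almost all even $K$.

Passing to the Lagrange basis and applying Hadamard's inequality is an established first step [1], [5]. We follow it with a rounding argument based on periodic subadditive functions, a tool familiar from integer programming [11]. The Sonin functions and the phase method that we use are classical [12].

*Notations:* $\{y\}$ is the fractional part of $y$, and $\|y\|$ is its distance to the nearest integer. We write $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$. The relation $a\asymp b$ means that $a/b$ lies between two positive absolute constants.

## II. Preliminaries

### A. System Model

We use the model of [1]. There are $M$ receive and $N$ transmit antennas, with normalized positions $\alpha_{r,m},\alpha_{t,i}\in[-1,1]$. As in the optimization problem of [1], positions may coincide. Up to scaling and unitary factors, the channel is
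$$\hat{\mathbf H}=\big(e^{\mathrm j\tau\alpha_{r,m}\alpha_{t,i}}\big)_{m,i},$$
where $\tau$ is inversely proportional to the link distance. Let $\mu^{(1)}\ge\mu^{(2)}\ge\cdots$ be the eigenvalues of $\hat{\mathbf H}\hat{\mathbf H}^H$. For $2\le K\le\min(M,N)$, put
$$f_{M,K}(\boldsymbol\alpha)=\sum_{|\mathcal S|=K}\ \prod_{i<j,\ i,j\in\mathcal S}(\alpha_j-\alpha_i)^2=\det(\mathbf C^T\mathbf C),\tag{1}$$
where $\mathcal S\subset\{1,\dots,M\}$ and $\mathbf C=(\alpha_m^{k-1})$ is the $M\times K$ Vandermonde matrix.

### B. Fekete Points

Let $n=K-1$, $\nu=n(n+1)$ and $X=1-x^2$. Let $P$ be the Legendre polynomial of degree $n$, with $P(1)=1$. The Fekete points $\gamma_1<\dots<\gamma_K$, also called nodes below, are the zeros of $\omega=XP'$. Legendre's equation gives
$$\omega'=-\nu P,\qquad \omega''=-\nu\omega/X.\tag{2}$$
By Sturm comparison, consecutive nodes are at most $\pi/\sqrt\nu$ apart. Let $\gamma_c$ be the smallest nonnegative node. Then $\gamma_c=0$ for odd $K$, and $\gamma_c\le\pi/(2\sqrt\nu)$ for even $K$.

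Define
$$\delta=\frac{XP'^2}{\nu},\qquad E=P^2+\delta,\qquad s=\frac\delta E\in[0,1],\qquad E_k=E(\gamma_k)=P(\gamma_k)^2 .$$
Differentiation gives
$$E'=2xP'^2/\nu=2xsE/X.\tag{3}$$
Thus $E$ is even, $E$ increases on $[0,1]$, and $XE$ decreases there.

Let $l_k$ be the Lagrange polynomials of the nodes, and let $w_k=l_k^2$. Then
$$w_k=\frac{\omega^2}{\nu^2E_k(x-\gamma_k)^2}=\frac{\delta X}{\nu E_k(x-\gamma_k)^2},\qquad \sum_kw_k=1-\delta.\tag{4}$$
The last identity is Fejér's [2]. It is the partial fraction expansion of $\nu^2/\omega^2-\nu/X$, which by (2) has no simple-pole terms.

Our thresholds are
$$\Theta_K=\frac1{3P(\gamma_c)^2},\qquad T_K=\frac1{3E(0)}=\frac1{3\,b_{\lfloor n/2\rfloor}b_{\lceil n/2\rceil}},\qquad b_m=4^{-m}\binom{2m}m .$$
By (3) and Wallis' bounds $2/(\pi(2m+1))\le b_m^2\le1/(\pi m)$,
$$(1-\gamma_c^2)T_K\le\Theta_K\le T_K,\qquad \frac{\pi(K-1)}6\le T_K\le\frac{\pi K}6.\tag{5}$$
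In particular, $\Theta_K=T_K$ for odd $K$. By Stirling's formula, both thresholds equal $\frac\pi6(K-\frac12)+O(1/K)$.

## III. Asymptotic Analysis

We use the following form of the reduction in [1]. It is uniform in the antenna positions.

*Proposition 1:* For fixed $M,N,K$ and $\tau\to0$,
$$\prod_{k=1}^K\mu^{(k)}=\frac{\tau^{K(K-1)}}{\prod_{k<K}(k!)^2}\Big(f_{M,K}(\boldsymbol\alpha_r)f_{N,K}(\boldsymbol\alpha_t)+O(\tau)\Big).$$

To see this, expand the exponentials and apply the Cauchy–Binet formula. Each $K\times K$ minor of $\hat{\mathbf H}$ equals $(\mathrm j\tau)^{K(K-1)/2}/\prod_{k<K}k!$ times a product of two Vandermonde determinants, with error $O(\tau^{K(K-1)/2+1})$. The matrix of these minors therefore has a leading term of rank at most one. Its squared operator norm is $\prod_{k\le K}\mu^{(k)}$, which proves the claim.

Consequently, optimal arrays approach the set of maximizers of (1) as $\tau\to0$. An array that does not maximize (1) is strictly suboptimal for all small $\tau$.

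## IV. NULA Deployment Optimization

### A. Problem Formulation

We maximize $f_{M,K}$ over $[-1,1]^M$, which is Problem P5 of [1]. Write
$$M=pK+q,\qquad p\ge1,\quad 0\le q<K.$$
A *groupwise Fekete deployment* puts $p+1$ antennas at each of $q$ nodes and $p$ antennas at each of the others. All such deployments have the value
$$f^{\rm F}=V^2p^{K-q}(p+1)^q,\qquad V=\prod_{i<j}(\gamma_j-\gamma_i).$$
We call them *uniquely optimal* if they are the only maximizers. Let $p^*(K)$ be the least $p\ge1$ such that they are optimal for every $M\ge pK$. The conjecture in [1] says that $p^*(K)=1$.

### B. A One-Antenna Criterion

*Theorem 1:* Suppose that, at every $x\in[-1,1]$ other than the nodes,
$$\prod_{k=1}^K\Big(1+\frac{w_k(x)}p\Big)<1+\frac1p.\tag{6}$$
Then the groupwise Fekete deployments are uniquely optimal for every $q$.

The proof is in Appendix A.

### C. Optimality Above the Threshold

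*Theorem 2:* The groupwise Fekete deployments are uniquely optimal in the following cases:

1. $K\le4$ and $M\ge K$;
2. $K\ge5$ and $p\ge T_K$.

In particular, they are uniquely optimal whenever $\lfloor M/K\rfloor\ge\pi K/6$.

The proof is in Appendix B.

### D. Failure Below the Threshold

*Theorem 3:* Let $K\ge5$, $q\ge1$ and $r=K-q$. The groupwise Fekete deployments are not optimal in either of the following cases:

1. $q=1$ and $p<\Theta_K-1$;
2. $p\le\dfrac r{r+3}\Theta_K-4$.

The proof is in Appendix C.

*Corollary 1:* For $K\ge5$,
$$\lceil\Theta_K\rceil-1\le p^*(K)\le\lceil T_K\rceil .$$
The deployments are optimal for only $O(K\log K)$ integers $M\in[K,\pi K^2/6]$.

The bounds on $p^*$ follow from Theorems 2 and 3. For the count, fix $p\le\Theta_K-5$. Optimality requires $q=0$ or $r+3<3\Theta_K/(\Theta_K-p-4)$, and summing over $p$ gives $O(K\log K)$. By (5), only $O(1)$ other values of $p$ occur.

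### E. The Exact Threshold

For large $K$, the lower bound in Corollary 1 is the true value, apart from possible rare exceptions at even $K$.

*Theorem 4:* There are absolute constants $K_0$ and $C_0$ with the following property. If $K\ge K_0$ and
$$p+1\ge\Theta_K+C_0\gamma_c^2,$$
then the groupwise Fekete deployments are uniquely optimal for every $q$.

The proof is in Appendix D. It needs more than Theorem 1, since it also uses the loss in Hadamard's inequality.

*Corollary 2:* For every odd $K\ge K_0$,
$$p^*(K)=\left\lceil\frac{4^{K-1}}{3\binom{K-1}{(K-1)/2}^2}\right\rceil-1 .$$
For even $K$ outside a set of density zero, $p^*(K)=\lceil\Theta_K\rceil-1$.

Indeed, Theorems 3 and 4 give $p^*=\lceil\Theta_K\rceil-1$ unless $\lceil\Theta_K\rceil-\Theta_K<C_0\gamma_c^2$. This cannot happen for odd $K$. For even $K$ it forces $\|\frac\pi6(K-\frac12)\|=O(1/K)$. By Weyl's equidistribution theorem, such $K$ have density zero.

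## V. Numerical Examples and Discussions

The smallest counterexample is $K=5$, $M=6$, where $\Theta_5=64/27>2$. The groupwise deployment $(\pm1,\pm\sqrt{3/7},0,0)$ has $f_{6,5}\approx0.2686$. The deployment $(\pm1,\pm\frac23,\pm\frac17)$ has $f_{6,5}\approx0.2699$.

For $K=9$ we have $\Theta_9=T_9\approx4.46$. The groupwise deployment is therefore not optimal at $M=10,19,28$, and is uniquely optimal for all $M\ge45$.

Since $r/(r+3)\ge1/4$, Theorem 3 also shows that for $K\ge5$ and $p\le\Theta_K/4-4$, optimality holds *if and only if* $K$ divides $M$. Thus the divisibility hypothesis of [1] is necessary up to $M\approx\pi K^2/24$.

## VI. Conclusions

The groupwise Fekete deployment is optimal once each group has about $\pi K/6$ antennas, and is almost never optimal before that. We have not computed $K_0$. We have also not decided the possible exceptions in Corollary 2, or all of the $O(K\log K)$ values of $M$ left in Corollary 1. All results concern the eigenvalue-product criterion in the limit $\tau\to0$.

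## VII. Appendices

### A. Proof of Theorem 1

Let $\mathbf A$ have entries $A_{ij}=\sum_ml_i(\alpha_m)l_j(\alpha_m)$, and put $a_k=A_{kk}$. A change of basis gives $f_{M,K}=V^2\det\mathbf A$. We may assume $\det\mathbf A>0$. By Hadamard's inequality,
$$H:=\sum_k\ln a_k-\ln\det\mathbf A\ge0.$$

Put $\lambda=\ln(1+1/p)$ and
$$\Phi(a)=\ln(a/p)-(a-p)\lambda,\qquad\psi(y)=\Phi(p+\{y\}).$$
The function $\Phi$ is concave and vanishes at $p$ and $p+1$. Hence $\psi\ge0$, and $\Phi(a)\le\psi(a)$ for all $a>0$.

Any 1-periodic function $g$ that is concave on $[0,1]$ with $g(0)=0$ is subadditive. For $y,z\in[0,1]$ with $y+z\le1$, concavity gives $g(y+z)\le g(y)+g(z)$. If $y+z>1$, apply the same fact to $g(1-\cdot)$ at $1-y$ and $1-z$. Therefore
$$S_k:=\sum_m\psi(w_k(\alpha_m))-\Phi(a_k)\ge0.$$

Define
$$F(x)=\sum_k\ln(1+w_k(x)/p)-\lambda,\qquad S=\sum_kS_k.$$
Substitute $\ln a_k=\ln p+(a_k-p)\lambda+\Phi(a_k)$ and $\psi(y)=\ln(1+y/p)-\lambda y$, valid for $0\le y\le1$. The terms linear in $w_k$ cancel, leaving the identity
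$$\ln\frac{f_{M,K}(\boldsymbol\alpha)}{f^{\rm F}}=\sum_mF(\alpha_m)-H-S.\tag{7}$$

The function $F$ vanishes at the nodes, and under (6) it is negative elsewhere. So any deployment with an antenna off the nodes has $f_{M,K}<f^{\rm F}$. A deployment with $m_k$ antennas at $\gamma_k$ has value $V^2\prod_km_k$. This is largest exactly when the $m_k$ differ by at most one. ∎

### B. Proof of Theorem 2

Let $e_j$ be the elementary symmetric functions of $w_1(x),\dots,w_K(x)$. By (4),
$$\prod_k\Big(1+\frac{w_k}p\Big)-1-\frac1p=-\frac\delta p+\sum_{j\ge2}\frac{e_j}{p^j}.\tag{8}$$
Throughout, $x$ is not a node, so $\delta>0$.

**The case $K\le4$.** It suffices to show that $\rho:=\delta^{-1}\sum_{j\ge2}e_j<1$. Put $u=x^2$. For $K=2$ we have $\rho=X/8$. For $K=3$,
$$\rho=\frac{1-u^2}3+\frac{uX(1+X^2)}{24}<1.$$
For $K=4$, put $g=(5u-1)^2/64$, so that $\delta=12gX$. The two outer $w_k$ have sum $2g(1+u)$ and product $g^2X^2$. The two inner ones have sum $\frac{25}{32}X^2(1+5u)$ and product $\frac{625}{64}gX^4$. Hence
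$$12\rho=gX+\tfrac{625}{64}X^3+X(2+2u+gX^2)\Big(\tfrac{25}{32}(1+5u)+\tfrac{625}{64}gX^2\Big).$$
Using $gX\le\frac14$ and $gX^2\le\frac1{64}$, we obtain
$$12\rho\le0.25+(1-u)(11.67-9.76u+17.59u^2)\le11.92.$$

**The case $K\ge5$.** Here $\nu\ge20$. Since $(j+1)e_{j+1}\le e_1e_j\le e_j$, the sum in (8) is at most $e_2/(p(p-\frac13))$. Put $B=1+e_2/\delta$. Then
$$B(x)<p+\tfrac23\quad\Longrightarrow\quad F(x)<0.\tag{9}$$
It remains to show that $B<T_K+\frac23$.

*Step 1: a bound for $B$.* Put
$$Y=\nu X,\qquad y=\frac{xPP'}{\nu E},\qquad\zeta=\frac{s(1+3x^2)}Y,\qquad\kappa=\frac{\delta E\zeta}3,\qquad z_k=E_kw_k.$$
From $\sum_k(x-\gamma_k)^{-2}=-(\omega'/\omega)'$, (2) and (4),
$$\sum_k\frac1{(x-\gamma_k)^2}=\frac{\nu^2E}{\omega^2},\qquad\sum_k\frac1{E_k(x-\gamma_k)^2}=\frac{\nu^2}{\omega^2}-\frac\nu X.\tag{10}$$
Differentiate both identities twice and multiply by $\omega^4/(6\nu^4)$. The derivatives needed are (3) and
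$$(\omega^{-2})'=\frac{2\nu P}{\omega^3},\qquad(\omega^{-2})''=\frac{\nu^2(6E-4\delta)}{\omega^4},\qquad E''=\frac{2P'^2(1+3x^2)}{Y}-\frac{4xPP'}X .$$
The result is
$$\sum_kz_k^2=E^2-\tfrac23\delta E(1-y)+\kappa,\qquad\sum_k\frac{z_k^2}{E_k}=E-\tfrac23\delta-\kappa.$$
Since $E_k^{-2}\ge2/(E_kE)-E^{-2}$, it follows that
$$\sum_kw_k^2\ge1-\tfrac23s(1+y)-\kappa(2E+1)/E^2 .$$
Now $2e_2=(1-\delta)^2-\sum_kw_k^2$, so
$$B\le\frac{1+y+\zeta/2}{3E}+\frac\zeta3+\frac\delta2.\tag{11}$$

*Step 2: the small terms.* By (10), $E=\sum_kz_k\ge z_1+z_K=2\delta(1+x^2)/Y$. Thus $s/Y\le1/(2+2x^2)$, and so $\zeta\le1$. Also $y^2=x^2s(1-s)/Y$, so $|y|\le\frac12$.

The addition theorem for Legendre polynomials gives
$$1=P^2+2\sum_{m=1}^n\frac{(n-m)!}{(n+m)!}(P_n^m)^2\ge P^2+2\delta.$$
Hence $\delta\le\frac12$, and the last two terms of (11) total at most $\frac7{12}$.

*Step 3: the range $Y\ge1$.* Legendre's equation gives
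$$\frac d{dx}\Big[\sqrt X\Big(\nu E-xPP'+\frac{P^2}{2X}\Big)\Big]=\frac{xP^2}{2X^{3/2}} .$$
The bracket is therefore at least its value at $0$, which is at least $\nu E(0)$. It follows that
$$\frac1{3E}\le T_K\sqrt X\Big(1-y+\frac{1-s}{2Y}\Big).$$
Insert this in (11) and apply the arithmetic–geometric mean inequality to the two factors containing $y$. This gives
$$B\le T_K\,h(X)+\tfrac7{12},\qquad h(X)=\sqrt X\Big(1-\frac3{4\nu}+\frac1{\nu X}\Big)^2.\tag{12}$$
The function $h$ is a positive combination of powers of $X$, so it is convex in $\ln X$. Since $h(1/\nu)\le4/\sqrt\nu<1$, its maximum on $[1/\nu,1]$ is $h(1)=(1+\frac1{4\nu})^2$. By (5),
$$T_K(h(1)-1)\le\frac\pi{12n}\Big(1+\frac1{8\nu}\Big)<\frac1{12}.$$
Hence $B<T_K+\frac23$.

*Step 4: the range $Y\le1$.* By symmetry take $x>0$, so that $x>0.97$. The standard bound $|P'|\le\nu/2$ gives $P\ge1-Y/(2+2x)>0.74$. Thus $E>\frac12$, and (11) yields
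$$B\le\tfrac43+\tfrac7{12}<2<T_K.\tag{13}$$
Theorem 1 and (9) complete the proof. ∎

### C. Proof of Theorem 3

Choose a set $Z$ of $r$ indices with $c\notin Z$. Put $m_k=p$ antennas at $\gamma_k$ for $k\in Z$, and $m_k=p+1$ antennas at the other nodes. Now move two antennas from $\gamma_c$ to $\gamma_c\pm\epsilon$.

The matrix $\mathbf A=\operatorname{diag}(m_k)$ changes by $O(\epsilon^2)$. Hence $\ln\det\mathbf A$ changes by $\epsilon^2d''(\gamma_c)+O(\epsilon^4)$, where, by (4),
$$d(x)=\sum_k\frac{w_k}{m_k}=\frac1{p+1}+\frac{\delta}{p+1}\Big(\frac{U(x)}p-1\Big),\qquad U(x)=\sum_{j\in Z}\frac X{\nu E_j(x-\gamma_j)^2}.$$
The function $\delta$ has a double zero at $\gamma_c$, with $\delta''(\gamma_c)>0$. So the move strictly increases $f_{M,K}$ for small $\epsilon$ whenever $U(\gamma_c)>p$.

*Case 1.* Here $Z$ contains every index other than $c$, so $U=(1-\delta-w_c)/\delta$. Put $X_j=1-\gamma_j^2$. By (2),
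$$w_c(\gamma_c+\epsilon)=1-\frac{\nu\epsilon^2}{3X_c}+O(\epsilon^3),\qquad\delta(\gamma_c+\epsilon)=\frac{\nu E_c\epsilon^2}{X_c}+O(\epsilon^3).$$
Thus $U(\gamma_c)=\Theta_K-1>p$.

*Case 2.* Let $Z$ consist of the first $r$ indices in the list $c-1,c+1,c-2,c+2,\dots$. For $j\in Z$, put $i=|j-c|$. Then
$$|\gamma_j-\gamma_c|\le\frac{i\pi}{\sqrt\nu},\qquad|\gamma_j|\le\frac{3i\pi}{2\sqrt\nu}.$$
Since $XE$ decreases on $[0,1]$, we have $X_c/E_j\ge X_j/E_c=3\Theta_KX_j$. The $j$-th term of $U(\gamma_c)$ is therefore at least
$$\frac{3\Theta_KX_j}{\pi^2i^2}\ge\frac{3\Theta_K}{\pi^2i^2}-\frac{27\Theta_K}{4\nu}.$$
The sum of $i^{-2}$ over $Z$ is at least $\frac{\pi^2}3\cdot\frac r{r+3}$. This is immediate for $r\le2$. For $r\ge3$, the bound $\sum_{i>L}i^{-2}\le1/(L+\frac12)$ shows that the omitted part of $2\sum_{i\ge1} i^{-2}$ is at most $4/r\le\pi^2/(r+3)$.

Finally, (5) gives $27r\Theta_K/(4\nu)\le9\pi/8<4$. Hence $U(\gamma_c)>\frac r{r+3}\Theta_K-4\ge p$. ∎

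### D. Proof of Theorem 4

By Theorem 2, we may assume $\Theta_K-1\le p<T_K$, so that $p\asymp n$. All asymptotic estimates below are for $K\to\infty$, uniformly in $q$ and in the antenna positions. Call $x$ *central* if $|x|\le n^{-1/3}$ and $x$ is not a node.

We first show that $F$ can be positive only at central points, and only slightly. We then show that $H+S$ in (7) outweighs this excess.

**Step 1: the central region.** Define a continuous phase $\varphi$ by $\tan\varphi=\sqrt{\nu/X}\,\omega/\omega'$. By (2),
$$s=\sin^2\varphi,\qquad\varphi'=\sqrt{\nu/X}+\frac xX\sin\varphi\cos\varphi .$$
The interior nodes are the points where $\varphi\in\pi\mathbb Z$. Their gaps are $\asymp1/n$ in $[-\frac12,\frac12]$. For $|x|\le2n^{-1/3}$, the gaps are $(1+o(1))\pi/\sqrt\nu$, and $E=(1+o(1))E(0)$ by (3).

For central $x$, let $\gamma_k$ be the node nearest in phase, and put $t=(\varphi(x)-\varphi(\gamma_k))/\pi$. After a reflection we may assume $0<t\le\frac12$. Then $s=\sin^2\pi t$, and (4) gives, for fixed $i$ and $L$,
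$$w_{k+i}=(1+o(1))\operatorname{sinc}^2(t-i),\qquad\sum_{|i|>L}w_{k+i}=O(s/L+s/n).\tag{14}$$
The second estimate uses $E_j\ge E(0)$. The nodes outside $[-\frac12,\frac12]$ contribute its term $O(s/n)$.

In particular, $w_k,w_{k+1}\ge s/10$ for large $K$. Their sum is at most $1$, so
$$\|w_k\|\ge s/10,\qquad\|w_{k+1}\|\ge s/10.\tag{15}$$

The product formula for the sine gives
$$\prod_{i\in\mathbb Z}\big(1+z\operatorname{sinc}^2(t-i)\big)=1+\frac{\sinh^2\sqrt{zs}}s=1+z+\frac s3z^2+\frac{2s^2}{45}z^3+\cdots .$$
Also $e_2\le\sum_{j\ne k}w_j=O(s)$. So the terms of $e_3$ involving an index with $|i|>L$ total $O(s^2/L+s^2/n)$. Letting $L\to\infty$ in (14), we obtain
$$e_3\le\big(\tfrac2{45}+o(1)\big)s^2,\qquad1-w_k\ge(1-o(1))(1-\operatorname{sinc}^2t).\tag{16}$$

**Step 2: the size of $F$.** We claim that, for a suitable $C_0$ and large $K$,
$$F(x)\le0.045\,s^2/p^3\ \text{ at central }x,\qquad F(x)<0\ \text{ at all other non-nodes}.\tag{17}$$

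Suppose first that $|x|>n^{-1/3}$. By (12), (13) and the convexity of $h$ in $\ln X$, we have $B\le T_K-2\le p$ for large $K$. So (9) applies.

Now let $x$ be central. Then $E\asymp1/n$, and (11) gives
$$B\le\frac1{3E}+O(|x|\sqrt s+s/n).$$
We have $|x-\gamma_k|=O(\sqrt s/n)$, and the function $s$ is monotone between $\gamma_k$ and $x$. So (3) gives $1/E-1/E_k=o(s)$. Hence, for absolute constants $C$ and $C_0$,
$$B\le\frac1{3E_k}+C|\gamma_k|\sqrt s+o(s)\le\frac1{3E_k}+C_0\gamma_k^2+10^{-3}s.$$

If $|\gamma_k|>\gamma_c$, then $|\gamma_k|\ge2\gamma_c$. Moreover, $s\ge\frac12$ on about the middle half of each gap. Integrating (3) gives $\ln(E_k/E_c)\ge c_1\gamma_k^2$, and so $1/(3E_k)\le\Theta_K-c_2n\gamma_k^2$, with absolute $c_1,c_2>0$. Whether or not $|\gamma_k|>\gamma_c$, we therefore have, for large $K$,
$$B\le\Theta_K+C_0\gamma_c^2+10^{-3}s\le p+1+10^{-3}s.$$

Note that $\delta=sE$ and $pE\le\frac13+o(1)$. By (16), the right side of (8) equals
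$$\frac{\delta(B-1-p)}{p^2}+\sum_{j\ge3}\frac{e_j}{p^j}\le\Big(\frac{10^{-3}}3+\frac2{45}+o(1)\Big)\frac{s^2}{p^3}.$$
The constant is below $0.045$, which proves (17).

**Step 3: quantitative subadditivity.** Put $\chi(y)=\{y\}(1-\{y\})$. For a list of numbers $y_m\in[0,1]$, define its *defect*
$$D=\sum_m\chi(y_m)-\chi\Big(\sum_my_m\Big).$$
Let $D_k$ be the defect of the list $(w_k(\alpha_m))_m$. The function $\psi-\chi/(2(p+1)^2)$ is concave on $[0,1]$, and hence subadditive. Therefore
$$S_k\ge\frac{D_k}{2(p+1)^2}.\tag{18}$$

A pair $y,z$ has defect $2\min(yz,(1-y)(1-z))\ge2\|y\|\,\|z\|$. By subadditivity of $\chi$, the defect $D$ is at least the sum of the defects of any disjoint sublists. It also cannot increase when entries are merged modulo $1$.

Single out an entry $W$, and put $\varepsilon=\|W\|$. Among the other entries, let $v$ be the sum of those $y_m\le\frac12$, and let $u$ be the sum of $1-y_m$ over those $y_m>\frac12$. Then
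$$D\ge\varepsilon\min(\varepsilon,u+v),\tag{19}$$
$$D\ge2\big(Wv+(1-W)u-uv\big)\qquad\text{if }u,v\le\varepsilon.\tag{20}$$

To prove (19), suppose first that another entry has $\|y_m\|\ge\varepsilon/2$, and pair it with $W$. If there is no such entry, use the entries that make up the larger of $u$ and $v$. Merge them one by one until their total distance from the integers reaches $\varepsilon/2$, or until they are exhausted. That total lies between $\frac12\min(\varepsilon,u+v)$ and $\varepsilon$. Pairing the merged entry with $W$ gives (19).

To prove (20), note that the other entries contribute at least $v-v^2+u-u^2$ to $\sum\chi(y_m)$. The full sum of the list is congruent modulo $1$ to $W+v-u\in[0,1]$. Expanding gives (20).

**Step 4: dominant antennas.** Order the central antennas by decreasing $s$, breaking ties by index. For each node, list in this order the central antennas in the two gaps adjacent to it. Call an antenna *dominant* if it comes first in the lists of both ends of its gap. Distinct dominant antennas have disjoint pairs of end nodes.

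Let $s_1\ge s_2\ge\cdots$ be the values of $s$ in the list of $\gamma_k$. Pair consecutive antennas and use (15). This gives
$$D_k\ge\frac2{100}\sum_is_{2i-1}s_{2i}\ge\frac1{100}\sum_{i\ge2}s_i^2 .$$
By (17) and (18), the central antennas that are not dominant contribute at most $O(S/p)$ to $\sum_mF(\alpha_m)$.

**Step 5: the cost of a dominant antenna.** Let a dominant antenna lie at $x\in(\gamma_k,\gamma_{k+1})$, with $t$ and $s$ as in Step 1. Put $H_k=A_{k,k+1}^2/(a_ka_{k+1})$. We claim that
$$S_k+S_{k+1}+H_k\ge0.046\,s^2/p^3.\tag{21}$$

We may assume that the left side is at most $s^2/p^3$. Then $a_k,a_{k+1}\le p+2$, since otherwise one of $S_k,S_{k+1}$ is at least $-\Phi(p+2)\ge(p+1)^{-2}$. It follows that
$$A_{k,k+1}=O(s/\sqrt p),\qquad D_k,D_{k+1}=O(s^2/p).$$

Single out $W_1=w_k(x)$ and $W_2=w_{k+1}(x)$ in the two lists that define $D_k$ and $D_{k+1}$. Let $u_1,v_1$ and $u_2,v_2$ be the corresponding sums from Step 3. By (15) and (19), all four are $O(s/p)$. Then (18) and (20) give
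$$S_k+S_{k+1}\ge\frac{1-o(1)}{p^2}\sum_{i=1}^2\big(W_iv_i+(1-W_i)u_i\big).\tag{22}$$

Among the other antennas, let $O_1$ be the set with $w_k>\frac12$, and let $O_2$ be the set with $w_{k+1}>\frac12$. These sets are disjoint. Put
$$\sigma_1=\sum_{m\in O_1}w_{k+1}(\alpha_m),\qquad\sigma_2=\sum_{m\in O_2}w_k(\alpha_m).$$
Clearly $v_2\ge\sigma_1$ and $v_1\ge\sigma_2$.

On $O_1$ we have $w_{k+1}\le1-w_k\le u_1=o(1)$. By (4), this forces $|\alpha_m-\gamma_k|=o(1/n)$, and hence $w_{k-1}=(1+o(1))w_{k+1}$ there. Since $1-w_k\ge w_{k-1}+w_{k+1}$, we obtain $u_1\ge(2-o(1))\sigma_1$. In the same way, $u_2\ge(2-o(1))\sigma_2$. Thus (22) becomes
$$S_k+S_{k+1}\ge\frac{1-o(1)}{p^2}(R_1\sigma_1+R_2\sigma_2),\tag{23}$$
where $R_1=W_2+2(1-W_1)$ and $R_2=W_1+2(1-W_2)$.

Next consider $A_{k,k+1}=\sum_ml_k(\alpha_m)l_{k+1}(\alpha_m)$. Its terms fall into three classes.

- The dominant antenna contributes a term of size $\sqrt{W_1W_2}\ge s/10$.
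- By Cauchy–Schwarz, the antennas in $O_i$ contribute at most $\sqrt{(p+2)\sigma_i}$ in absolute value.
- All remaining antennas contribute at most $(v_1+v_2)/2=o(s)$ in absolute value.

Since $A_{k,k+1}=o(s)$, we must have
$$\sqrt{\sigma_1}+\sqrt{\sigma_2}\ge(1-o(1))\sqrt{W_1W_2/p}.$$
Applying Cauchy–Schwarz to (23) now gives
$$S_k+S_{k+1}\ge\frac{1-o(1)}{p^3}\cdot\frac{W_1W_2}{1/R_1+1/R_2}.$$

For $0<t\le\frac12$ we have the elementary bounds
$$\operatorname{sinc}(1-t)\ge t,\qquad\operatorname{sinc}t\le1-t^2,\qquad\operatorname{sinc}(1-t)\le\frac2\pi\le\operatorname{sinc}t.$$
With (14) and (16), these give $R_1\ge(4.5-o(1))t^2$ and $R_2\ge\frac32$. Consequently,
$$\frac1{R_1}+\frac1{R_2}\le(1+o(1))\frac{1+3t^2}{4.5\,t^2}\le\frac{1+o(1)}{4.5\,t^2(1-t)^2}.$$
Finally, $W_1W_2=(1+o(1))s^2/(\pi^4t^2(1-t)^2)$ and $4.5/\pi^4>0.0461$. This proves (21).

**Step 6: conclusion.** Fischer's inequality states that the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks [13]. Apply it to the disjoint pairs of nodes that belong to dominant antennas. This gives $H\ge\sum H_k$, summed over those antennas.

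By (17) and (21), the dominant antennas contribute at most $\frac{45}{46}(H+S)$ to $\sum_mF(\alpha_m)$. Combining this with Step 4 and (7), we obtain, for large $K$,
$$\ln\frac{f_{M,K}(\boldsymbol\alpha)}{f^{\rm F}}\le-\frac{H+S}{50}+\sum_{|\alpha_m|>n^{-1/3}}F(\alpha_m)\le0.$$
If there is a central antenna, then there is a dominant one, and $H+S>0$ by (21). If any other antenna is off the nodes, the last sum is negative. Equality therefore requires every antenna to be at a node. As in Appendix A, the group sizes must then differ by at most one. ∎
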